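# Halved monotone triangles, one cell at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Höngesberg's operator formula for the weighted enumeration of halved monotone triangles. Instead of summing over a row of the triangle, we remove one cell from the associated path diagram. The induction step then consists of three one-line identities. The same induction covers both parities and truncated triangles. We also deduce Höngesberg's constant term formulas for truncated triangles and for vertically symmetric alternating sign trapezoids.

## 1. The theorem

Let $m=\lceil n/2\rceil$. A *halved monotone triangle* of order $n$ is an array of integers $a_{r,i}$, with $1\le i\le m$ and $2i-1\le r\le n$, such that
$$a_{r,i}<a_{r,i+1},\qquad a_{r,i}\le a_{r-1,i}\le a_{r,i+1}. \tag{1}$$
Each inequality is imposed when both of its entries exist.

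Let $s_1\ge\dots\ge s_m\ge0$ be integers with $r_i:=n-s_i\ge 2i-1$. Deleting the entries $a_{r,i}$ with $r>r_i$ gives a *halved $s$-tree*. Its *bottom row* is $(a_{r_1,1},\dots,a_{r_m,m})$. Triangles are the case $s=0$.

An entry $a_{r-1,i}$ is *special* if $a_{r,i}$ exists and $a_{r,i}<a_{r-1,i}<a_{r,i+1}$. The last inequality is omitted if $a_{r,i+1}$ does not exist. The *weight* of a tree is $Q^{\#\text{special entries}}$.

Let $z_i$ be the shift $y_i\mapsto y_i+1$, acting on polynomials in $y_1,\dots,y_m$ over $\mathbb Q(Q)$. Since $z_i-1$ lowers degrees, every formal power series in $z_1-1,\dots,z_m-1$ acts on these polynomials. Rational functions of the $z_i$ are read as such series. Put
$$q=Q-1,\qquad w=Q-2,\qquad u=\frac{1-z}{1+qz},\qquad u_i=u(z_i).$$
Let $\varepsilon=1$ for even $n$ and $\varepsilon=0$ for odd $n$.

**Theorem 1** (Höngesberg [H, Theorems 3.1 and 3.2]). *Let $k_1<\dots<k_m\le b$ be integers. The total weight of the halved $s$-trees of order $n$ with bottom row $k$ and no entry larger than $b$ is*
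$$\prod_i u_i^{s_i}(1+qz_i)^{\varepsilon}\prod_{i<j}(z_i+z_j^{-1}+wz_iz_j^{-1})(z_i+z_j+wz_iz_j)\;G_n(y)\,\Big|_{y=k}, \tag{2}$$
*where*
$$G_n(y)=\prod_{i<j}\frac{(y_j-y_i+j-i)(2b+n+2-y_i-y_j-i-j)}{(j-i)(i+j-1+\varepsilon)}\prod_i\Big(\frac{b+m+1-y_i-i}{i}\Big)^{\varepsilon}.$$

The case $s=0$ is the main result of [H], and there the bottom row is automatically strictly increasing. For trees this hypothesis is implicit in [H], and it cannot be dropped: for $n=4$, $s=(1,0)$, $k=(b,b)$ and $Q=1$, there are no trees but (2) equals $1$.

### Previous proofs

Fischer [F1] proved the case $Q=1$, $s=0$. The only proof of the full theorem that I know is Höngesberg's. It builds on Fischer's simplified proof [F2] of the operator formula for ordinary monotone triangles, and it removes one row at a time. It requires:

- two weighted multiple-summation operators, one for each parity, rewritten as shift operators in doubled variables;
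- a telescoping lemma for each of them [H, Lemmas 5.3 and 5.4], the first imported from [F2];
- two further lemmas evaluating these sums on determinants [H, Lemmas 5.5 and 5.6];
- a separate truncation argument, following [F3], to pass from triangles to trees.

### What is new

The proof in Section 2 needs no summation operators, telescoping lemmas or truncation argument. We prove a more general statement, Proposition 3, in which the bottom row is replaced by an arbitrary staircase. This allows an induction that removes a single cell, so every recurrence has at most two terms. Parity plays no role in this induction. The only outside result used is the Vandermonde determinant.

Sections 3 and 4 are not needed for Theorem 1. They derive the constant term formulas [H, Theorems 3.3 and 4.3]. For the second of these, a substitution reduces the antisymmetriser identity [H, Lemma 5.9] to a partial fraction expansion.

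### Ideas taken from elsewhere

The determinant form of $G_n$ is from [F1]. Its antisymmetry and reflection symmetry are also used in [H]. The path encoding is the standard one for the six-vertex model.

The cancellation for two touching paths is that of the coordinate Bethe ansatz [L], which Brak and Galleas [BG] combined with constant terms to count osculating paths. Expressing a partition function as a wave function along the boundary is in the spirit of Baxter's perimeter Bethe ansatz [B] and Frassek's version with a reflecting boundary [Fr]. No result of these papers is assumed.

## 2. Proof of Theorem 1

Translating all entries, we may assume $b=-1$.

### 2.1 The formula as a linear functional

Define
$$\sigma(z,z')=1+wz+zz',\qquad \beta(z,z')=\frac{\sigma(z,z')\,\sigma(z,1/z')}{z}=\sigma(z,z')\Big(\frac1z+\frac1{z'}+w\Big).$$
The factor of (2) belonging to the pair $i<j$ is $z_i\,\beta(z_i,z_j)$. The product of these factors is therefore $B_m\prod_i z_i^{m-i}$, where $B_m=\prod_{i<j}\beta(z_i,z_j)$.

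Let
$$p_j(y)=-\binom{y+j-1}{2j-1},\qquad D_m=\det\big(p_{m+1-j}(y_i)\big)_{i,j=1}^m .$$
The polynomial $p_j$ is odd, with leading term $-y^{2j-1}/(2j-1)!$. Hence $(1-z)p_j$ is even in $y+\frac12$, with leading term $y^{2j-2}/(2j-2)!$. The Vandermonde determinant gives
$$\prod_i z_i^{m-i}\,G_{2m}=\prod_{i<j}\frac{y_i^2-y_j^2}{j^2-i^2}\prod_i\frac{-y_i}{i}=D_m,$$
$$\prod_i z_i^{m-i}\,G_{2m-1}=\prod_{i<j}\frac{(y_i+\frac12)^2-(y_j+\frac12)^2}{(j-i)(i+j-1)}=\prod_i(1-z_i)\,D_m .$$

For a series $f(z_1,\dots,z_m)$ put
$$L_m(f)=fB_mD_m\big|_{y=0}.$$
Since $1-z=u\,(1+qz)$, expression (2) equals, for both parities,
$$L_m\Big(\prod_i u_i^{2m-r_i}z_i^{k_i}(1+qz_i)\Big). \tag{3}$$

**Lemma 2.**

(a) *$L_m(f)=0$ if $f$ is $\sigma(z_{i+1},z_i)$ times a series symmetric in $z_i,z_{i+1}$.*

(b) *$L_m(f)=0$ if $f$ is divisible by $u_1^{2m}$.*

(c) *Let $f=\prod_i (Qu_i^{d_i})$ with $d_1>\dots>d_m\ge0$. Then $L_m(f)=1$ if $d=(2m-1,\dots,3,1)$, and $L_m(f)=0$ otherwise.*

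*Proof.* (a) The operator $B_m$ is $\sigma(z_i,z_{i+1})$ times an expression symmetric in $z_i,z_{i+1}$, so $fB_m$ is symmetric in them. Thus $fB_mD_m$ is antisymmetric in $y_i,y_{i+1}$ and vanishes at $0$.

(b) The polynomial $D_m$ has degree $2m-1$ in $y_1$.

(c) If $d_m=0$, then $fB_m$ is invariant under $z_m\mapsto1/z_m$. So $fB_mD_m$, like $D_m$, is odd in $y_m$, and it vanishes at $0$.

Otherwise $d_m\ge1$, and $d_i\ge2$ for $i<m$. Let
$$\delta=z-2+z^{-1}=u^2\beta(z,1),\qquad \delta_i=\delta(z_i).$$
Then $\delta p_j=p_{j-1}$, with $p_0=0$, and $Qu\,p_1=1$. Expanding along the last column gives
$$Qu_m\,\delta_1\cdots\delta_{m-1}D_m=D_{m-1}.$$
Therefore
$$fB_mD_m=u_m^{d_m-1}\prod_{i<m}\Big(Qu_i^{d_i-2}\,\frac{\beta(z_i,z_m)}{\beta(z_i,1)}\Big)B_{m-1}D_{m-1}.$$
As $D_{m-1}$ does not involve $y_m$, we may set $z_m=1$ and $u_m=0$. The result is $0$ unless $d_m=1$. If $d_m=1$, we get $L_m(f)=L_{m-1}\big(\prod_{i<m}(Qu_i^{d_i-2})\big)$. The claim follows by induction, starting from $B_0=D_0=1$. ∎

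### 2.2 Removing one cell

Consider the strip of unit cells $(r,c)$ with $1\le r\le2m$ and $c\le-1$. Row numbers $r$ increase southwards and column numbers $c$ increase eastwards. A *segment* is a side of a cell. The *border* consists of the top and right edges of the strip.

A *diagram* $\lambda$ is a finite Young diagram in the north-east corner of the strip. Its *staircase* comes from the far left along the top border, follows the south-west outline of $\lambda$, and finishes down the right border.

A *configuration* on $\lambda$ is a marking of some of the border segments and sides of cells of $\lambda$, subject to two rules.

1. The marked border segments are exactly those of the right border in rows $1,3,\dots,2m-1$.
2. Each cell of $\lambda$ has as many marks on its west and south sides $W,S$ as on its north and east sides $N,E$.

The weight of a configuration has a factor $Q$ for each cell of $\lambda$ whose marked sides are exactly $W$ and $N$.

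Let $e_1,\dots,e_m$ be distinct segments, listed in order along the staircase. Write $Z_\lambda(e_1,\dots,e_m)$ for the total weight of the configurations in which these are exactly the marked staircase segments.

Give each segment $e$ a label $\phi_e(z)$. The sides of the cell $(r,c)$ receive
$$(\phi_S,\ \phi_W,\ \phi_N,\ \phi_E)=u^{2m-r}z^c\cdot(1+qz,\ \ Q,\ \ 1-z,\ \ Qz). \tag{4}$$
Adjacent cells give their common side the same label, because $u(1+qz)=1-z$.

**Proposition 3.** $\;Z_\lambda(e_1,\dots,e_m)=L_m\big(\phi_{e_1}(z_1)\cdots\phi_{e_m}(z_m)\big)$.

*Proof.* We use induction on the number of cells.

If $\lambda$ is empty, the staircase is the border. If $e_1$ lies on the top border, its label is divisible by $u^{2m}$, so both sides vanish by rule 1 and Lemma 2(b). Otherwise all $e_i$ lie on the right border, where the label in row $r$ is $Qu^{2m-r}$. The claim is then Lemma 2(c).

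If $\lambda$ is not empty, remove the leftmost cell of its lowest row to obtain a diagram $\mu$. In the staircase, this replaces the consecutive sides $W,S$ of that cell by $N,E$. If neither $W$ nor $S$ is among the $e_i$, then $Z_\lambda(e)=Z_\mu(e)$. In the other cases, rule 2 gives
$$\begin{aligned}
Z_\lambda(\dots,S,\dots)&=Z_\mu(\dots,N,\dots)+Z_\mu(\dots,E,\dots),\\
Z_\lambda(\dots,W,\dots)&=Q\,Z_\mu(\dots,N,\dots)+Z_\mu(\dots,E,\dots),\\
Z_\lambda(\dots,W,S,\dots)&=Z_\mu(\dots,N,E,\dots).
\end{aligned}$$
The proposed formula satisfies the same three recurrences, because
$$\begin{aligned}
1+qz&=(1-z)+Qz,\\
Q&=Q(1-z)+Qz,\\
Q\,(1+qz_{i+1})&=(1-z_i)\,Qz_{i+1}+Q\,\sigma(z_{i+1},z_i).
\end{aligned}$$
In the third line, the extra term is multiplied by $(u_iu_{i+1})^{2m-r}(z_iz_{i+1})^c$ and by factors in the other variables. So $L_m$ annihilates it, by Lemma 2(a). ∎

### 2.3 Trees are configurations

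Let $\lambda$ be the smallest diagram containing the cells $(r_i,k_i)$, and let $e_i$ be the south side of $(r_i,k_i)$. Since $r_1\le\dots\le r_m$ and $k_1<\dots<k_m$, these segments lie in order on the staircase.

Given a tree, draw $m$ paths. Path $i$ starts at $e_i$. It enters row $r$ from the south in column $a_{r,i}$, runs east to column $a_{r-1,i}$, and leaves to the north. In row $2i-1$ it instead runs east through the right border. The inequalities (1) say that the paths neither cross nor share a segment, although they may touch in a cell. Marking the segments they pass through gives a configuration counted by $Z_\lambda(e)$.

Conversely, such a configuration splits uniquely into noncrossing paths: in a cell with four marks, join $W$ to $N$ and $S$ to $E$. The path from $e_i$ must end in row $2i-1$. Its entry columns $a_{r,i}$ satisfy (1) for $r\le r_i$. Setting $a_{r,i}=k_i$ for $r>r_i$ completes this array to a halved monotone triangle, since $k_i<k_{i+1}\le a_{r,i+1}$. So the array is a tree, and the correspondence is a bijection.

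A cell has exactly $W$ and $N$ marked when one path turns north in it and no other path touches it. These are the cells $(r,a_{r-1,i})$ with $a_{r-1,i}$ special, so the bijection preserves weights.

The trees therefore have total weight $Z_\lambda(e)$. By Proposition 3 and (4), this equals (3). Theorem 1 is proved. ∎

## 3. The constant term form

Put $x_i=z_i-1$, and let $\operatorname{CT}$ denote the constant term of a Laurent series in $x_1,\dots,x_m$. Write
$$\sigma_{ij}=\sigma(z_i,z_j)=Q+qx_i+x_j+x_ix_j,$$
$$\kappa_{ij}=(x_j-x_i)(x_i+x_j+x_ix_j)(Q+qx_i+qx_j+wx_ix_j).$$

**Corollary 4** ([H, Theorem 3.3]). *The total weight in Theorem 1 equals*
$$(-1)^{\varepsilon m}\operatorname{CT}\ \prod_i x_i^{1-n}z_i^{k_i-b-m}(Q+qx_i)^\varepsilon\Big(\frac{-x_i}{Q+qx_i}\Big)^{s_i}\prod_{i<j}\kappa_{ij}\sigma_{ij}.$$

*Proof.* In one variable, $f\binom yd\big|_{y=0}$ is the coefficient of $x^d$ in $f$. Since $p_j=-z^{j-1}\binom y{2j-1}$ and $\delta=x^2/z$, we have
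$$(fp_j)(0)=-\operatorname{CT}\big(fx^{-1}\delta^{1-j}\big).$$
Apply this in each variable, and use
$$\det(\delta_i^{\,j-m})=\prod_i\delta_i^{1-m}\prod_{i<j}(\delta_j-\delta_i),\qquad \beta(z_i,z_j)(\delta_j-\delta_i)=\frac{\kappa_{ij}\sigma_{ij}}{z_i^2z_j^2}.$$
This gives
$$L_m(f)=(-1)^m\operatorname{CT}\ f\prod_i x_i^{1-2m}z_i^{1-m}\prod_{i<j}\kappa_{ij}\sigma_{ij}. \tag{5}$$
Now insert (3), replacing $k_i$ by $k_i-b-1$ to undo the translation. ∎

## 4. Vertically symmetric alternating sign trapezoids

An *$(n,l)$-alternating sign trapezoid* has $n$ centred rows of lengths $2n+l-2,\dots,l+2,l$, with entries in $\{0,\pm1\}$, such that:

- the nonzero entries alternate in sign in each row and column;
- the topmost nonzero entry of each column, if there is one, is $1$;
- each row has sum $1$, except that for $l=1$ the bottom entry may also be $0$;
- the central $l-2$ columns have sum $0$.

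A *$10$-column* is a column with sum $1$ and bottom entry $0$. The weight of a vertically symmetric trapezoid has a factor $Q$ for each $-1$ strictly left of the centre, and a factor $P$ for each $10$-column among the $n-1$ leftmost columns. Put
$$\rho_{ij}=\frac{(x_j-x_i)(Q-x_ix_j)}{Qz_iz_j-x_ix_j}.$$

**Theorem 5** ([H, Theorem 4.3]). *For $m\ge1$ and $\ell\ge0$, the vertically symmetric $(2m,2\ell+1)$-alternating sign trapezoids have total weight*
$$\frac1{m!}\operatorname{CT}\ \prod_i\frac{Q+(Q-P)x_i}{x_i^{2m-2}z_i^{\ell+m-2}(Qz_i^2-x_i^2)}\prod_{i<j}\kappa_{ij}\rho_{ij}.$$

We need one algebraic identity, whose case $Q=1$ is due to Fischer [F4]. Let
$$\alpha_i=1+qz_i=Qz_i-x_i,\qquad t_i=\frac{u_i}{z_i}=\frac{-x_i}{\alpha_iz_i},\qquad F_m=\sum_{j_1>\dots>j_m\ge0}t_1^{j_1}\cdots t_m^{j_m}.$$
Write $\operatorname{Sym}$ and $\operatorname{ASym}$ for the sum and the signed sum over all permutations of the indices.

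**Lemma 6** (equivalent to [H, Lemma 5.9]).
$$\operatorname{ASym}\Big(F_m\prod_{i<j}\sigma_{ij}\Big)=\prod_i\frac1{1-t_i}\prod_{i<j}\rho_{ij}.$$

*Proof.* Set $v_i=x_i+Q+Q/x_i$. Expanding both sides shows that
$$-x_ix_j(v_j-v_i)=(x_j-x_i)(Q-x_ix_j),$$
$$-x_ix_j(v_j/t_i-v_i)=(\alpha_i+z_ix_j)(Qz_i+\alpha_ix_j)=\sigma_{ij}\,(Qz_iz_j-x_ix_j).$$
After division by the antisymmetric product $\prod_{i<j}\rho_{ij}$, the claim becomes
$$\operatorname{Sym}\Big(F_m\prod_{i<j}\frac{v_j-t_iv_i}{t_i(v_j-v_i)}\Big)=\prod_i\frac1{1-t_i}.$$
This is clear for $m=1$. In general,
$$F_m=\frac{t_1\cdots t_{m-1}}{1-t_1\cdots t_m}\,F_{m-1}.$$
Group the permutations by the index $h$ placed last. By induction, the claim reduces to
$$\sum_h(1-t_h)\prod_{i\ne h}\frac{v_h-t_iv_i}{v_h-v_i}=1-t_1\cdots t_m .$$
This is the partial fraction expansion of $\prod_i\frac{v-t_iv_i}{v-v_i}$, evaluated at $v=0$. ∎

*Proof of Theorem 5.* First let $\ell\ge1$. Number the rows $0,\dots,2m-1$, and give the central column the number $0$. By symmetry and the row sums, each central entry is nonzero. The central entry of row $r$ is therefore $(-1)^r$. The entries to its left sum to $1$ for odd $r$ and to $0$ for even $r$. In row $0$ they all vanish.

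The left halves of the other rows fill a diagram $\lambda$ with corner cells
$$C_j=(2m-1-j,\,-j-\ell),\qquad 0\le j\le2m-2.$$
Mark a horizontal segment if the entries above it sum to $1$. Mark a vertical segment if the entries to its left sum to $1$. Writing marks as $0$ or $1$, the entry of a cell is recovered as $S-N=E-W$. Thus trapezoids correspond bijectively to configurations whose marked staircase segments are the south sides of $m$ corners $C_{j_1},\dots,C_{j_m}$, with $j_1>\dots>j_m$. The entries $-1$ are the cells of weight $Q$.

In each chosen corner, either $N$ is marked, giving a $10$-column, or $E$ is marked. The column of $C_0$ is not among the $2m-1$ leftmost columns. However, it is never a $10$-column: the left half of the last row contains a $1$, and the column sums force this $1$ into $C_0$.

Remove the chosen corners and apply Proposition 3. The corner $C_j$ contributes
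$$P\phi_N+\phi_E=(u/z)^j\,uz^{-\ell}\big(Q+(Q-P)x\big).$$
By Lemma 2(b) we may drop the bound $j_1\le2m-2$. The total weight is therefore
$$L_m\Big(F_m\prod_i u_iz_i^{-\ell}\big(Q+(Q-P)x_i\big)\Big). \tag{6}$$

Formula (6) also holds for $\ell=0$. In that case the bottom entry of the trapezoid is $0$, and $C_0$ is absent. The marked staircase segments are the south sides of $m-1$ corners, together with the right border segment in row $2m-1$, whose label is $Qu$. Since $\delta_1\cdots\delta_mD_m=0$, the functional $L_m$ annihilates multiples of $(u_1\cdots u_m)^2$. So only the terms of (6) with $j_m=0$ survive, and in these the last factor may be replaced by $Qu_m$. This is exactly the sum given by Proposition 3.

By (5), expression (6) equals
$$\operatorname{CT}\ \prod_i\frac{Q+(Q-P)x_i}{x_i^{2m-2}z_i^{\ell+m-1}\alpha_i}\ \prod_{i<j}\kappa_{ij}\ \cdot F_m\prod_{i<j}\sigma_{ij}.$$
As in [H], we now average over permutations of the variables, which preserves the constant term. Since $\prod\kappa_{ij}$ is antisymmetric, this replaces $F_m\prod\sigma_{ij}$ by $\frac1{m!}\operatorname{ASym}(F_m\prod\sigma_{ij})$. Lemma 6 and the identity
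$$1-t_i=\frac{Qz_i^2-x_i^2}{\alpha_iz_i}$$
complete the proof. ∎
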